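\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries A one-jump proof of exponential convergence in Wasserstein-type distances for SDEs with L\'evy noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo and Wang on exponential convergence, in the $L^1$-Wasserstein distance and in total variation, for the equation
$$dX_t=b(X_t)\,dt+dZ_t,$$
where the L\'evy measure of $Z$ overlaps its small translates and $b$ is dissipative at large distances. We drive two solutions by the same noise and stop them at a single, suitably chosen jump. This gives one inequality for the modulus of continuity of the semigroup, and both parts of the theorem follow by iterating it. The proof needs no coupling process other than the synchronous one, no generator, and no concave test function. It also yields a Lipschitz estimate in total variation.
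\end{abstract}

\section{Introduction and Main Results}\label{sec1}

Consider on $\R^d$ the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t,\quad X_0=x,
\end{equation}
with a measurable drift $b$ and a pure jump L\'evy process $Z$ whose L\'evy measure is $\nu$. As in \cite{LW}, our standing assumption is that \emph{for every starting point, \eqref{sde} has a pathwise unique strong solution which does not explode}. Its transition semigroup is $(P_t)_{t\ge0}$.

Given nonnegative measurable functions $\Phi_1,\Phi_2$ and a constant $l_0\ge0$, we say that $b$ satisfies $\mathbf B(\Phi_1(r),\Phi_2(r),l_0)$ if, for all $x\ne y$,
\begin{equation}\label{drift}
\frac{\langle b(x)-b(y),x-y\rangle}{|x-y|}\le
\begin{cases}
\Phi_1(|x-y|),& |x-y|<l_0;\\
-\Phi_2(|x-y|),& |x-y|\ge l_0.
\end{cases}
\end{equation}
The noise enters through the overlap function
$$J(s)=\inf_{|a|=s}\big[\nu\wedge(\delta_a*\nu)\big](\R^d),\quad s>0,$$
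where $\mu_1\wedge\mu_2$ is the largest measure dominated by both $\mu_1$ and $\mu_2$. The basic non-degeneracy condition is
\begin{equation}\label{overlap}
\inf_{0<s\le\kappa_0}J(s)>0\quad\text{for some }\kappa_0>0.
\end{equation}

For Brownian noise and drifts that are dissipative only at large distances, Eberle \cite{Eb} proved exponential contraction by combining reflection coupling with a concave function of the distance. J.~Wang \cite{Wa} carried this scheme over to noises with a stable component, and Majka \cite{Ma} to rotationally invariant noises. Luo and Wang \cite{LW} removed the symmetry by introducing the refined basic coupling. Their construction was placed in a general framework in \cite{LSW}, combined with Lyapunov functions in \cite{LMW}, and adapted to Markov chains in \cite{HMW}. For stable-like L\'evy measures, Porretta \cite{Po} developed an analytic approach through viscosity solutions and doubling of variables, again with a test function of the distance.

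We write $W_1$ for the $L^1$-Wasserstein distance and $\|\cdot\|_\Var$ for the total variation norm. Both will be used in dual form:
\begin{equation}\label{dual}
\begin{split}
W_1(\mu_1,\mu_2)&=\sup\{\mu_1(f)-\mu_2(f): f\text{ bounded and $1$-Lipschitz}\},\\
\|\mu_1-\mu_2\|_\Var&=\sup\{\mu_1(f)-\mu_2(f): f\text{ Borel},\ \|f\|_\infty\le1\}.
\end{split}
\end{equation}
The first line is the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vi}. It holds for all probability measures, without moment assumptions.

\subsection{Exponential convergence in Wasserstein-type distances}

Our purpose is to give a simple proof of the main theorem of \cite{LW}.

\begin{theorem}\label{main}
Let $K_1,l_0\ge0$ and $K_2>0$.
\begin{itemize}
\item[\rm(a)] Suppose that, for some $\alpha\in[0,1)$ and $\theta>0$,
\begin{equation}\label{activity}
\liminf_{s\to0}J(s)s^\alpha\Big(\log\frac1s\Big)^{-1-\theta}>0,
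\end{equation}
and that $b$ satisfies $\mathbf B(K_1r^\beta,K_2r,l_0)$ with $\beta\in[1-\alpha,1]$. Then there are $c,\lambda>0$ such that
$$W_1(\delta_xP_t,\delta_yP_t)\le ce^{-\lambda t}|x-y|,\quad x,y\in\R^d,\ t>0.$$
\item[\rm(b)] Suppose that \eqref{overlap} holds and that $b$ satisfies $\mathbf B(K_1,K_2r,l_0)$. Then there are $c,\lambda>0$ such that
$$\|\delta_xP_t-\delta_yP_t\|_\Var+W_1(\delta_xP_t,\delta_yP_t)\le ce^{-\lambda t}(1+|x-y|),\quad x,y\in\R^d,\ t>0.$$
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{LW}, part (b) assumes \eqref{activity} with $\alpha=0$, which implies \eqref{overlap}. So the statement above contains theirs. For one-sided Lipschitz drifts, exponential ergodicity without high small-jump activity already appears in \cite{Ma} and \cite[Theorem 1.1]{LMW}, under other conditions on the noise.

We first compare the proofs. In \cite{LW} one defines a coupling operator and constructs its process from an SDE on $\R^{2d}$ whose coupling rates are unbounded near the diagonal. One then designs a concave function, with sign conditions on four derivatives, and checks a generator inequality over several ranges of the distance. A localization argument, together with approximation of a discontinuous cost in part (b), completes the proof.

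None of these steps occurs below. Under the synchronous coupling the noise cancels, so the distance between two solutions obeys \emph{deterministic} bounds. In particular, an excursion to a large distance is undone by waiting for a fixed time. We can therefore study one jump at a time, and this is done in Proposition \ref{onejump}. Applying that proposition finitely many times gives (b). Applying it once on each dyadic scale then gives (a).

Several ingredients come from earlier work. The exchange identity \eqref{swap} is the refined basic coupling of \cite{LW} read on functions. It goes back to Mineka's coupling of random walks \cite{Mi}, which Schilling and Wang \cite{SW} applied to L\'evy processes. Selecting jumps by uniform labels is the thinning device used in \cite{Ma,LW}. The proof of (b) is an argument of Doeblin's type; see \cite{Ku} for such arguments for SDEs with jumps. Estimating oscillations of $P_tf$ is also the viewpoint of \cite{Po}, and iteration over dyadic scales is a standard tool of regularity theory.

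The rate $\lambda$ that we obtain is explicit but crude. We do not recover the finer dependence on the parameters given in \cite[Example 1.3 and Theorem 4.2]{LW}.

\subsection{Regularity and strong ergodicity}

Two further results need only a few more lines. The first is a total variation counterpart of Theorem \ref{main}(a).

\begin{proposition}\label{lip}
Under the assumptions of Theorem $\ref{main}${\rm(a)}, there is $\lambda>0$ such that, for every $t_*>0$ and some $c=c(t_*)$,
$$\|\delta_xP_t-\delta_yP_t\|_\Var\le ce^{-\lambda t}|x-y|,\quad x,y\in\R^d,\ t\ge t_*.$$
\end{proposition}

For comparison, when $\alpha=0$, \cite[Corollary 5.3]{LW} gives a logarithmic modulus of continuity (without assuming dissipativity). The second result contains \cite[Theorem 1.4]{LW}, the estimate behind strong ergodicity.

\begin{proposition}\label{strong}
Suppose that \eqref{overlap} and $\mathbf B(K_1,\Phi_2(r),l_0)$ hold, where $K_1\ge0$ and, for some $r_0>0$, $\inf_{r\ge r_0}\Phi_2(r)>0$ and $\int_{r_0}^\infty dr/\Phi_2(r)<\infty$. Then there are $c,\lambda>0$ such that
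$$\|\delta_xP_t-\delta_yP_t\|_\Var\le ce^{-\lambda t},\quad x,y\in\R^d,\ t>0.$$
\end{proposition}

Section \ref{sec2} establishes the one-jump estimate, and Section \ref{sec3} deduces Theorem \ref{main} from it. The two propositions are proved in Section \ref{sec4}.

\section{Synchronous coupling and a one-jump estimate}\label{sec2}

From now on, $X$ and $Y$ are the solutions of \eqref{sde} started at $x$ and $y$ and driven by the \emph{same} process $Z$. We put $R_t=|X_t-Y_t|$.

We use the following standard consequence of well-posedness. For bounded Borel $f$, the function $(u,x)\mapsto P_uf(x)$ is Borel, and the strong Markov property
$$\Ee[f(X_u)\mid\mathcal F_\sigma]=P_{u-\sigma}f(X_\sigma)$$
holds for every stopping time $\sigma\le u$ of any filtration $(\mathcal F_t)$ in which $Z$ is a L\'evy process.

\subsection{Preliminary estimates}

In this subsection $b$ satisfies the drift assumption of either part of Theorem \ref{main}. Set $K=(1+K_1)(1+l_0)$.

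\begin{lemma}\label{sync}
Let $r>0$, $|x-y|\le r$ and $l>l_0$. Almost surely, for all $t\ge0$,
\begin{equation}\label{s1}
R_t\le r+Kt\quad\text{and}\quad R_t\le l\vee(re^{-K_2t}).
\end{equation}
In the setting of Theorem $\ref{main}${\rm(a)}, we also have
\begin{equation}\label{s2}
R_t\le r\exp(Kr^{-\alpha}t).
\end{equation}
\end{lemma}

\begin{proof}
Since $X_t-Y_t=x-y+\int_0^t(b(X_v)-b(Y_v))\,dv$, the function $R$ is absolutely continuous. By \eqref{drift}, almost everywhere on $\{R>0\}$ we have $R'\le K$, and in case (a) also $R'\le KR^{1-\alpha}$.

If $R_t>r$, consider the last time before $t$ at which $R=r$. From that time until $t$ we have $R'\le K$, and in case (a) also $R'\le Kr^{-\alpha}R$. Integration gives the first bound in \eqref{s1}, and \eqref{s2}.

On $\{R>l\}$ we have $R'\le-K_2R$, so $R$ cannot cross $l$ upwards. Thus $R_t>l$ forces $R>l$ on all of $[0,t]$, and then $R_t\le re^{-K_2t}$.
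\end{proof}

Fix a bounded Borel function $f$, and define
$$D_u(x,y)=P_uf(x)-P_uf(y),\qquad \omega(t,r)=\sup\{D_u(x,y):u\ge t,\ |x-y|\le r\}.$$
The function $\omega$ is finite, nonnegative, nonincreasing in $t$ and nondecreasing in $r$, and $\omega(t,0)=0$. Cutting a segment into pieces of length at most $l$ shows that
\begin{equation}\label{chain}
\omega(t,r)\le(1+r/l)\,\omega(t,l).
\end{equation}
Let $[f]_l=\sup_{|x-y|\le l}|f(x)-f(y)|$ and $t_0=K_2^{-1}\log2$. The Markov property gives $D_{u+s}(x,y)=\Ee D_u(X_s,Y_s)$. Hence the second bound in \eqref{s1} implies, for $l>l_0$,
\begin{equation}\label{wait}
\omega(0,l)\le[f]_l\quad\text{and}\quad\omega(t+t_0,2l)\le\omega(t,l).
\end{equation}

\subsection{The one-jump estimate}

Suppose that both solutions make the jump $z$ or the jump $z+a$, with equal probability. Each marginal law is unchanged if one of them makes the jump $z$ and the other the jump $z+a$. When $a$ is parallel to the difference of the solutions, their distance then goes up or down by $|a|$. The next proposition applies this observation to a single jump.

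\begin{proposition}\label{onejump}
Let $r,s,\rho,h,\Lambda>0$. Suppose that $J\ge\Lambda$ on $(0,h]$, and that $\sup_{v\le s}R_v\le\rho$ almost surely whenever $|x-y|\le r$. Put $p=\frac12(1-e^{-\Lambda s})$. Then, for all $t\ge0$,
\begin{equation}\label{key}
\omega(t+s,r)\le(1-p)\,\omega(t,\rho+h)+p\,\omega\big(t,(\rho-h)^+\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step $1$.} Let $0<|a|\le h$. The measure $\nu\wedge(\delta_{-a}*\nu)$ has mass at least $\Lambda$. It is finite, because $\nu$ is finite outside the ball $B(0,|a|/2)$ and $\delta_{-a}*\nu$ is finite inside it. Let $m_a$ be its multiple of mass $\Lambda$. Then $m_a\le\nu$ and $\delta_a*m_a\le\nu$, so
$$\gamma_a:=\tfrac12(m_a+\delta_a*m_a)\le\nu,\qquad\gamma_a(\R^d)=\Lambda.$$
For $x\ne y$ put $a(x,y)=\big(1\wedge\frac h{|x-y|}\big)(x-y)$, and let $a(x,x)$ be a fixed vector of length $h$. We claim that, for $u\ge t$ and $|x-y|\le\rho$,
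\begin{equation}\label{static}
\int D_u(x+z,y+z)\,\gamma_{a(x,y)}(dz)\le\frac\Lambda2\Big[\omega(t,\rho+h)+\omega\big(t,(\rho-h)^+\big)\Big].
\end{equation}
If $x=y$, the left side vanishes. Otherwise, with $a=a(x,y)$, it is the integral against $\frac12m_a(dz)$ of
\begin{equation}\label{swap}
\begin{split}
&D_u(x+z,y+z)+D_u(x+z+a,y+z+a)\\
&\qquad=D_u(x+z+a,y+z)+D_u(x+z,y+z+a).
\end{split}
\end{equation}
The two pairs of points on the right are at distances $|x-y|+|a|\le\rho+h$ and $(|x-y|-h)^+\le(\rho-h)^+$. This proves \eqref{static}.

\emph{Step $2$.} Fix $|x-y|\le r$ and $u\ge t+s$. By Doob's measurable version of the Radon--Nikodym theorem \cite[V.58]{DM}, the densities of the absolutely continuous parts of a Borel family of measures can be chosen jointly Borel. Apply this to $\delta_{-a}*\nu$, which is a countable sum of finite kernels, and then to $\gamma_a$. We obtain a Borel version $q(a,z)\in[0,1]$ of $(d\gamma_a/d\nu)(z)$.

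Give each jump of $Z$ an independent label, uniform on $[0,1]$, and use the filtration of the labelled Poisson random measure. Put $a_v=a(X_{v-},Y_{v-})$. Call a jump $z$ at time $v$ \emph{marked} if its label is less than $q(a_v,z)$. The marked jumps have compensator $\gamma_{a_v}(dz)\,dv$, of total rate $\Lambda$. Let $\tau$ be the time of the first one. For bounded predictable $G$, the compensation formula \cite[Theorem II.1.8]{JS} gives
\begin{equation}\label{comp}
\Ee\big[G(\tau,\Delta Z_\tau);\,\tau\le s\big]=\Ee\int_0^{s\wedge\tau}\!\!\int G(v,z)\,\gamma_{a_v}(dz)\,dv.
\end{equation}
With $G=1$ this reads $\Pp(\tau\le s)=\Lambda\,\Ee(s\wedge\tau)$, and the same holds at every other time. So $\tau$ is exponential with rate $\Lambda$, and $\Pp(\tau\le s)=\Lambda\,\Ee(s\wedge\tau)=2p$.

By the strong Markov property of $X$ and of $Y$ at $s\wedge\tau$,
\begin{align*}
D_u(x,y)&=\Ee\big[D_{u-s}(X_s,Y_s);\,\tau>s\big]\\
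&\quad+\Ee\big[D_{u-\tau}(X_{\tau-}+\Delta Z_\tau,Y_{\tau-}+\Delta Z_\tau);\,\tau\le s\big].
\end{align*}
For $v\le s$ we have $u-v\ge t$ and $|X_{v-}-Y_{v-}|=R_v\le\rho$. Hence the first term is at most $(1-2p)\,\omega(t,\rho+h)$. By \eqref{comp} and \eqref{static}, the second is at most $p\,[\omega(t,\rho+h)+\omega(t,(\rho-h)^+)]$. Adding the two bounds and taking the supremum over $x,y,u$ gives \eqref{key}.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

\subsection{Exponential decay and the proof of part (b)}

\begin{proposition}\label{decay}
Under the assumptions of either part of Theorem $\ref{main}$, there are $l,\lambda>0$, independent of $f$, such that
\begin{equation}\label{macro}
\omega(t,r)\le2e^{-\lambda t}(1+r/l)\,[f]_l,\quad t,r\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{overlap} holds in both cases. Put $\delta=\kappa_0/2$, and choose an integer $n\ge3$ with $l:=n\delta>l_0$. For $1\le k\le n$, the first bound in \eqref{s1} allows us to apply Proposition \ref{onejump} with
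$$r=k\delta,\quad s=\delta/K,\quad\rho=(k+1)\delta,\quad h=2\delta,\quad\Lambda=\inf_{(0,\kappa_0]}J.$$
The resulting $p\in(0,\frac12)$ does not depend on $k$. Since $\rho+h\le2l$,
$$\omega(t+s,k\delta)\le(1-p)\,\omega(t,2l)+p\,\omega(t,(k-1)\delta),\quad t\ge0.$$
Fix $t$ and set $w_k=\omega(t+t_0+ks,k\delta)$. By the last inequality and \eqref{wait},
$$w_0=0,\qquad w_k\le(1-p)\,\omega(t,l)+p\,w_{k-1},$$
so $w_k\le(1-p^k)\,\omega(t,l)$ by induction. With $T=t_0+ns$, the case $k=n$ says that
$$\omega(t+T,l)\le(1-p^n)\,\omega(t,l).$$
Define $\lambda>0$ by $e^{-\lambda T}=1-p^n$, and note that $e^{\lambda T}\le2$. Iterating from $\omega(0,l)\le[f]_l$ gives $\omega(t,l)\le2e^{-\lambda t}[f]_l$. Now use \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}${\rm(b)}]
We have $[f]_l\le2$ if $\|f\|_\infty\le1$, and $[f]_l\le l$ if $f$ is $1$-Lipschitz. By \eqref{dual} and \eqref{macro}, the sum of the two distances is at most $2(2+l)e^{-\lambda t}(1+|x-y|/l)$.
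\end{proof}

\subsection{Small distances and the proof of part (a)}

Estimate \eqref{macro} already proves (a) when $|x-y|$ is bounded away from zero. To reach small distances we take $h=\rho$ in \eqref{key}, so that the last term vanishes. The estimate then gains a factor of almost $\frac12$ while the distance roughly doubles, and \eqref{activity} makes the errors summable.

\begin{lemma}\label{double}
Under the assumptions of Theorem $\ref{main}${\rm(a)}, put $\eps_j=j^{-1-\theta/2}$. There is $j_0$, independent of $f$, such that for $j\ge j_0$ and $r\in[2^{-j-1},2^{-j})$, with $s=r^\alpha\eps_j$ and $\rho=re^{K\eps_j}$,
\begin{equation}\label{dy}
\omega(t+s,r)\le\tfrac12e^{\eps_j}\,\omega(t,2\rho),\quad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{s2}, $|x-y|\le r$ implies $R\le\rho$ on $[0,s]$. For large $j$ we have $\rho\le2r\le2^{1-j}$. So \eqref{activity} gives $J\ge\Lambda:=c_0r^{-\alpha}j^{1+\theta}$ on $(0,\rho]$, with $c_0>0$ independent of $j$ and $r$. For large $j$, $e^{-\Lambda s}=\exp(-c_0j^{\theta/2})\le\eps_j$. Apply Proposition \ref{onejump} with $h=\rho$, noting that $1-p=\frac12(1+e^{-\Lambda s})\le\frac12e^{\eps_j}$.
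\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}${\rm(a)}]
Let $f$ be bounded and $1$-Lipschitz, and take $l,\lambda$ from Proposition \ref{decay}. Let $C_j$ be the smallest constant $\ge1$ such that
$$\omega(t,r)\le C_je^{-\lambda t}r\quad\text{for all }t\ge0\text{ and }r\ge2^{-j}.$$
By \eqref{macro}, $C_j\le2(1+2^jl)$.

Let $j,r,s,\rho$ be as in Lemma \ref{double}, and let $|x-y|\le r$. Then $2\rho\ge2^{-j}$ and $s\le\eps_j$. For $u\ge s$, \eqref{dy} gives
$$D_u(x,y)\le e^{\eps_j}C_je^{-\lambda(u-s)}\rho\le e^{(1+\lambda+K)\eps_j}C_je^{-\lambda u}r.$$
The same bounds hold for $u<s$, because then $D_u(x,y)\le\Ee R_u\le\rho$. Therefore
\begin{equation}\label{rec}
C_{j+1}\le e^{(1+\lambda+K)\eps_j}C_j,\quad j\ge j_0.
\end{equation}
Since $\sum_j\eps_j<\infty$, all the $C_j$ are bounded by
$$c=2(1+2^{j_0}l)\exp\Big((1+\lambda+K)\sum_{j\ge j_0}\eps_j\Big),$$
which does not depend on $f$. Thus $P_tf(x)-P_tf(y)\le ce^{-\lambda t}|x-y|$ for all $x,y,t$, and \eqref{dual} finishes the proof.
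\end{proof}

\section{Further applications of the one-jump estimate}\label{sec4}

\subsection{Spatial regularity}

\begin{proof}[Proof of Proposition $\ref{lip}$]
Let $\|f\|_\infty\le1$. Enlarge $j_0$ so that $\sum_{j\ge j_0}\eps_j\le t_*$, and put $\sigma_j=\sum_{j_0\le i<j}\eps_i$. For $j\ge j_0$, now let $C_j$ be the smallest constant such that $\omega(t,r)\le C_je^{-\lambda t}r$ for all $t\ge\sigma_j$ and $r\ge2^{-j}$. By \eqref{macro}, $C_{j_0}\le4(2^{j_0}+1/l)$.

If $t\ge\sigma_{j+1}$, then $t-s\ge\sigma_j$ for the time $s$ of Lemma \ref{double}. Hence \eqref{dy} alone gives \eqref{rec}, and the $C_j$ are bounded independently of $f$. As $\sigma_j\le t_*$ for all $j$, the assertion follows from \eqref{dual}.
\end{proof}

\subsection{Uniform convergence in total variation}

\begin{proof}[Proof of Proposition $\ref{strong}$]
Increasing $l_0$ preserves the drift condition, so assume $l_0\ge r_0$. Redefine $t_0=\int_{l_0}^\infty dr/\Phi_2(r)$, and let $l>l_0$. As in Lemma \ref{sync}, $R_t\le R_0+Kt$, and $R$ cannot cross $l$ upwards. If $R>l$ on $[0,t]$, then
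$$t\le\int_0^t\frac{-R_v'}{\Phi_2(R_v)}\,dv=\int_{R_t}^{R_0}\frac{dr}{\Phi_2(r)}<t_0.$$
So $R_{t_0}\le l$ for all starting points, and \eqref{wait} holds even with $\infty$ in place of $2l$. The proof of Proposition \ref{decay} used the drift only through \eqref{wait} and the first bound in \eqref{s1}. It therefore gives, for $\|f\|_\infty\le1$,
$$\omega(t+t_0,\infty)\le\omega(t,l)\le4e^{-\lambda t}.$$
For times less than $t_0$, the total variation is at most $2$.
\end{proof}

\end{document}
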